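# The global Newlander–Nirenberg theorem with the sharp gain of half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a bounded strictly pseudoconvex domain in $\mathbb C^n$ with $C^2$ boundary. We show that every formally integrable almost complex structure on $\overline M$ that is Lipschitz-close to the standard one has global holomorphic coordinates. They are of class $\Lambda^{r+1/2}$ whenever the structure is of class $\Lambda^r$, $r\ge1$. The gain $1/2$ is optimal, and closeness in $\Lambda^1$ does not suffice. The theorem holds more generally for $C^2$ domains in complex manifolds under Hamilton's hypotheses.

## 1. Known and new results

Let $Y$ be a complex manifold of dimension $n\ge2$ with holomorphic tangent bundle $\Theta$. Let $M=\{\rho<0\}\Subset Y$ be a domain with a $C^2$ defining function $\rho$. It satisfies *condition $a_1$* if at each boundary point the Levi form has either $n-1$ positive or at least two negative eigenvalues.

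A small $\Theta$-valued $(0,1)$-form $A=\sum A_i^k\,d\bar z_i\otimes\partial_{z_k}$ on $\overline M$ defines an almost complex structure $J_A$, whose $(0,1)$-vectors are spanned by
$$X_i=\partial_{\bar z_i}+\sum_kA_i^k\partial_{z_k}.$$
We call a Lipschitz $A$ *integrable* if $[X_i,X_j]=0$ almost everywhere. This is the usual formal integrability condition. The problem is to find a $J_A$-holomorphic embedding $F:\overline M\to Y$. We write $|\cdot|_r$ for the norm of the Hölder–Zygmund space $\Lambda^r$.

The best previous results known to me are the following.

* Hamilton [Ha] solved the problem for small $A$ when $\partial M$ and $A$ are $C^\infty$, $M$ satisfies $a_1$, and $H^1(M,\Theta)=0$.
* Gan and Gong [GG] treated strictly pseudoconvex $C^2$ domains in $\mathbb C^n$. For $r>5$ and $|A|_r$ small they obtained $F\in\Lambda^{r-1}$.
* Shi [Sh] improved this to $r>3/2$ and $F\in\Lambda^s$ for all $s<r+1/2$. He assumes that $|A|_{1+\epsilon}$ is small in terms of a norm of $A$ of order greater than $3/2$.
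* Gong and Shi [GS] obtained $F\in\Lambda^s$ for all $s<r+1/2$ on $C^2$ domains in manifolds with $H^1(M,\Theta)=0$. They assume $n-1$ positive or at least *three* negative Levi eigenvalues, and smallness in $\Lambda^{r_0}$ with $r>r_0>5/2$.

Whether one can take $F\in\Lambda^{r+1/2}$ is posed as an open problem in both [Sh] and [GS]. Shi also asks whether $A\in C^1$, or $A\in\Lambda^r$ with $r>1$, is enough. We answer these questions affirmatively.

**Theorem 1.** *Let $M\Subset Y$ have $C^2$ boundary, satisfy $a_1$, and have $H^1(M,\Theta)=0$. There are $\varepsilon>0$ and constants $C_r$ with the following property. If $A$ is integrable and $\|A\|_{\rm Lip}\le\varepsilon$, there is a $J_A$-holomorphic embedding $F:\overline M\to Y$ of class $\Lambda^{3/2}$ such that*
$$|F-\mathrm{id}|_{r+1/2}\le C_r|A|_r\qquad\text{for every } r\ge1 \text{ with } A\in\Lambda^r(\overline M).$$
*Neither $\varepsilon$ nor $F$ depends on $r$. In particular $F\in C^\infty(\overline M)$ if $A\in C^\infty(\overline M)$. The same $\varepsilon$ and $C_r$ work for all domains whose defining functions are sufficiently $C^2$-close to $\rho$.*

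On a manifold, $F-\mathrm{id}$ means the vector field $v$ with $F(x)=e(x,v(x))$, for the exponential map $e$ fixed in Section 6. Every bounded strictly pseudoconvex $C^2$ domain in $\mathbb C^n$ satisfies the hypotheses, and there $e(x,v)=x+v$.

Both exponents in Theorem 1 are optimal.

**Theorem 2.** *Let $M$ be a ball in $Y=\mathbb C^n$, $n\ge2$.*

*(a) For each $r\ge1$ there are integrable $A$ with $|A|_r+\|A\|_{\rm Lip}$ arbitrarily small such that no $J_A$-holomorphic embedding of $\overline M$ lies in $\Lambda^s$ for any $s>r+1/2$.*

*(b) There are integrable $A\in C^\infty(\overline M)$ with $|A|_1$ arbitrarily small such that $J_A$-holomorphic functions do not separate the points of $M$.*

The local theorems of [GG] and [Sh] improve accordingly.

**Corollary 3.** *Consider a formally integrable structure of class $\Lambda^r$, $1<r\le\infty$, on one closed side of a $C^2$ hypersurface that is strictly pseudoconvex for it. Near each point of the hypersurface there are one-sided holomorphic coordinates of class $\Lambda^{r+1/2}$ up to the boundary.*

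**Method.** We use no Nash–Moser iteration. We work with the Cauchy–Riemann operator of $J_A$ on the fixed domain $M$.

At frequency $1/t$ we freeze $A$, and replace the boundary by a quadric, on balls of radius $R\sqrt t$. The model solution operator gains a factor $\sqrt t$. Relative to the data, the cutoffs then produce an error $1/R$, and the freezing produces an error $R\|A\|_{\rm Lip}$. Both can be made small. A second dyadic decomposition upgrades the result to a parametrix that works in all $\Lambda^r$ at once.

Localization at scale $\sqrt t$ is a classical device for subelliptic estimates [Hö]. One-sided dyadic decompositions are due to Rychkov [Ry] and have been used for $\bar\partial$ in [SY, Sh, Ya]. We also use a paraproduct rearrangement in the sense of Bony; see [BCD].

## 2. Preliminaries

We write $\|f\|$ for the supremum norm and $\|f\|_{\rm Lip}=\|f\|+\|\nabla f\|$. For $0<s<1$ we take $|f|_s=\|f\|+[f]_s$, where $[f]_s$ is the Hölder seminorm. An estimate includes the assertion that its left side is finite when its right side is. Implicit constants may depend on regularity indices, but never on $A$ or on the scale $t\in(0,1]$. Put $t_j=2^{-j}$ and $d=2n$.

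On a bounded Lipschitz domain or a Lipschitz epigraph, Stein's extension operator is bounded on all $W^{k,\infty}$ and all $\Lambda^s$ [St; G2, §5]. We extend functions tacitly by this operator. The following standard facts [BCD, Ch. 2] therefore hold on such domains, as do the usual interpolation inequalities.

First,
$$|fg|_s\lesssim|f|_s\|g\|+\|f\||g|_s,\qquad |G(\cdot,f)|_s\lesssim|f|_s. \tag{2.1}$$
Here $G$ is smooth, $G(x,0)=0$, and $(x,f(x))$ stays in a fixed compact set. Second, for an integer $m>s>0$,
$$\|\nabla^kf_j\|\le a\,t_j^{s-k}\quad(0\le k\le m)\qquad\Longrightarrow\qquad\Big|\sum_{j\ge0}f_j\Big|_s\lesssim a. \tag{2.2}$$
Third, for a Schwartz function $\phi$ put $\phi_tf(x)=\int f(x+ty)\phi(y)\,dy$. If the moments of $\phi$ of order at most $s$ vanish, then
$$\|\nabla^k\phi_tf\|\lesssim t^{s-k}|f|_s\qquad(k\ge0). \tag{2.3}$$

For Lipschitz $a$, bounded $f$, and a first-order derivative $\partial$, we define the distribution $a\partial f$ as $\partial(af)-(\partial a)f$.

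**Lemma 2.1.** *Let $\phi$ be a Schwartz function and $\|a\|_{\rm Lip}\le1$ on $\mathbb R^d$.*

*(a) We have $\|[a\partial,\phi_t]f\|\lesssim\|f\|$, and $\|[a\partial,\phi_t]f\|\lesssim t^s|f|_s$ for $0<s<1$.*

*(b) If all moments of $\phi$ vanish and $s\ge3/4$, then*
$$\|[a\partial,\phi_t]f\|\lesssim t^{s-3/8}\big(|f|_s+|a|_s|f|_{3/4}\big).$$

*Proof.* With $K(y)=t^{-d}\phi((y-x)/t)$,
$$[a\partial,\phi_t]f(x)=\int\partial_y\big\{K(y)(a(y)-a(x))\big\}\,(f(y)-f(x))\,dy.$$
This gives (a), which implies (b) for $s\le1$.

For $s>1$ choose a noninteger $\sigma\in(1,s]$ with $\sigma\ge s-1/8$. Expand $a$ at $x$ to order $\lfloor\sigma\rfloor$. The remainder and its gradient are $O(|a|_\sigma|y-x|^\sigma)$ and $O(|a|_\sigma|y-x|^{\sigma-1})$. The remainder therefore contributes $O(t^{\sigma-1/4}|a|_\sigma|f|_{3/4})$.

A Taylor term with multi-index $I$, where $1\le k=|I|<\sigma$, contributes a multiple of $\partial^Ia(x)\,t^{k-1}\tilde\phi_tf(x)$, with $\tilde\phi=\partial(y^I\phi)$. All moments of $\tilde\phi$ vanish. By (2.3) this term is $O(t^{\sigma-1/4}\|\nabla^ka\|\,|f|_{\sigma-k+3/4})$. Interpolating both factors with parameter $(k-1)/(\sigma-1)$ gives
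$$\|\nabla^ka\|\,|f|_{\sigma-k+3/4}\lesssim\|a\|_{\rm Lip}|f|_{\sigma-1/4}+|a|_\sigma|f|_{3/4}.\qquad\square$$

On scalar $(0,q)$-forms define
$$\mathcal D=\mathcal D_A=\sum_i d\bar z_i\wedge X_i,$$
with $X_i$ acting on coefficients. Where $A$ is integrable,
$$\mathcal D\mathcal Du=0\quad\text{if $u$ is Hölder continuous and $\mathcal Du$ is continuous.} \tag{2.4}$$
This is clear for smooth $u$. In general, take a compactly supported mollifier $\mu$. Lemma 2.1(a) shows that $\mathcal D\mu_tu\to\mathcal Du$ locally uniformly, so (2.4) passes to the limit in distributions.

**One-sided decompositions.** Write $x=(x',x_d)$ and let
$$\Omega=\{\rho<0\},\qquad \rho=h(x')-x_d,\qquad |\nabla h|\le1/2.$$
Let $\Gamma=\{y:y_d\ge\max(1,|y'|)\}$. Then $\Gamma+\Gamma\subset\Gamma$, and
$$\rho(x+ty)\le\rho(x)-t/2\qquad(y\in\Gamma). \tag{2.5}$$
Take a Schwartz function $\mu$ supported in $\Gamma$ with $\int\mu=1$. Define the commuting operators
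$$S_t=3\mu_t^2-2\mu_t^3,\qquad \psi_t=\mu_t-\mu_{2t},$$
$$\phi_t=3(\mu_t+\mu_{2t})-2(\mu_t^2+\mu_t\mu_{2t}+\mu_{2t}^2).$$
Then $S_t-S_{2t}=\psi_t\phi_t$. Hence, for Hölder continuous $f$,
$$f=S_{2t_J}f+\sum_{j\ge J}\psi_{t_j}\phi_{t_j}f. \tag{2.6}$$

The kernels $\phi,\psi$ are supported in $\Gamma$ and have integral zero. By (2.5), the values of $\phi_tf$ and $\psi_tf$ on $\{\rho<t/2\}$ depend only on $f|_\Omega$.

We use two choices of $\mu$. The first has compact support. The second has all moments of positive order equal to zero; it exists by [Ry, Theorem 4.1]. For the second choice, all moments of $\phi$ and $\psi$ vanish.

## 3. The model estimate

The following lemma is a form of the classical $1/2$-estimate; compare [HL]. We include the proof because we need uniform constants and only condition $a_1$.

**Lemma 3.1.** *Let $\mathcal Q$ be a compact set of real quadratic polynomials $q$ on $\mathbb C^n$ such that $q(0)=0$, $dq(0)\ne0$, and $\{q<0\}$ satisfies $a_1$ at $0$. There are $\delta,C>0$ with the following property. Let $q\in\mathcal Q$ and $G=\{q<0\}\cap B(0,\delta)$. Every smooth $(0,1)$-form $f$ with compact support in $B(0,\delta)$ can be written on $G$ as*
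$$f=\bar\partial w+g,\qquad [w]_{1/2}\le C\|f\|,\qquad [g]_{1/2}\le C\|\bar\partial f\|,$$
*with all norms taken on $G$. The same holds for $G=B(0,\delta)$.*

*Proof.* Choose unitary coordinates in which the complex tangent space at $0$ is $\{\xi_n=0\}$. Put $\xi=\zeta-z$ and $L(\xi)=\sum q_{j\bar k}\xi_j\bar\xi_k$. If the Levi form is positive definite, set
$$W_j=q_j(\zeta)-\tfrac12\sum_kq_{jk}\xi_k.$$
Otherwise arrange that $L$ is negative definite on the span of the first two coordinate vectors, and set
$$W_j=q_j(z)+\tfrac12\sum_kq_{jk}\xi_k+\lambda\,\mathbf 1_{\{3\le j\le n-1\}}\,\bar\xi_j$$
with $\lambda$ large. In both cases $\Phi=\sum W_j\xi_j$ satisfies
$$2\operatorname{Re}\Phi=q(\zeta)-q(z)+H(\xi),$$
where $H=L$ or $H=-L+2\lambda\sum_{j=3}^{n-1}|\xi_j|^2$.

The form $H$ is positive definite on $\{\xi_n=0\}$, so $H(\xi)\ge c|\xi|^2-C|\xi_n|^2$. For $z,\zeta\in B(0,10\delta)$ we also have $\Phi=q_n(0)\xi_n+O(\delta|\xi|)$. Thus, for small $\delta$,
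$$|q(z)|+|\xi|^2\lesssim|\Phi|\lesssim|\xi|\qquad\text{when } q(\zeta)=0>q(z). \tag{3.1}$$
All constants are uniform on $\mathcal Q$ by compactness.

Let $\omega=\Phi^{-1}\sum W_jd\zeta_j$ and $b=|\xi|^{-2}\sum\bar\xi_jd\zeta_j$. With $\bar\partial$ acting in both variables and $c_n=(2\pi i)^{-n}$, put
$$K=c_n\,b\wedge(\bar\partial b)^{n-1},\qquad K^W=c_n\,\omega\wedge(\bar\partial\omega)^{n-1},$$
$$T=c_n\sum_{k=1}^{n-1}\omega\wedge b\wedge(\bar\partial\omega)^{k-1}\wedge(\bar\partial b)^{n-1-k}.$$
A subscript will denote the degree in $d\bar z$. Koppelman's identity says that $K-K^W=\pm\bar\partial T$ [CS, §11.1].

We have $K_1^W=0$. In the first case this holds because $W$ is holomorphic in $z$. In the second case $K_1^W$ has degree $n-2$ in $d\bar\zeta$, whereas $\bar\partial_\zeta W$ involves only $n-3$ of these differentials.

Let $S=\{q=0\}$. Apply the Bochner–Martinelli–Koppelman formula [CS, §11.1], and then Stokes' theorem on $S$. Since $f$ has compact support, we obtain $f=\bar\partial w+g$ with
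$$w=\pm\int_Gf\wedge K_0\pm\int_Sf\wedge T_0,\qquad g=\pm\int_G\bar\partial f\wedge K_1\pm\int_S\bar\partial f\wedge T_1.$$
The volume integrals map $L^\infty$ to $C^{1/2}$. They are the only terms when $G$ is the ball.

The coefficients of $T$ are sums of terms $P\,\Phi^{-k}|\xi|^{-2(n-k)}$, where $1\le k\le n-1$ and $P$ is a polynomial vanishing at $\zeta=z$. By (3.1), $|\nabla_zT|\lesssim|\Phi|^{-2}|\xi|^{3-2n}$. The functions $\tau=\operatorname{Im}\Phi$ and $\xi'=(\xi_1,\dots,\xi_{n-1})$ are coordinates on $S$ near $0$. Using polar coordinates in $\xi'$,
$$\int_{S\cap B(0,\delta)}|\nabla_zT|\lesssim\int_0^\infty\!\!\int_{\mathbb R}\frac{d\tau\,d\varrho}{(|q(z)|+|\tau|+\varrho^2)^2}\lesssim|q(z)|^{-1/2}.$$
The Hardy–Littlewood lemma now gives the $C^{1/2}$ bounds. $\square$

## 4. A local parametrix

Write $B_a=B(0,a)$. In this section $\Omega$ is an epigraph as in Section 2, with $h\in C^2$. We assume $a_1$ on $\partial\Omega\cap\overline B_5$, which may be empty. The matrix $A$ is defined on $\mathbb R^d$, is integrable on $\Omega\cap B_5$, and satisfies $\|A\|_{\rm Lip}\le\varepsilon$.

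Norms are taken on $\Omega$ unless stated otherwise. All constants will be uniform under perturbations of $h$ of $C^2$ size at most $\varepsilon$.

### 4.1. Freezing the coefficients

**Proposition 4.1.** *For each $\kappa>0$ there are $\varepsilon,C_\kappa>0$ with the following property. Let $\beta\in\Lambda^{1/2}$ be a $(0,1)$-form that vanishes outside $B_4$, with $\mathcal D\beta$ bounded. Then there is a function $u$ such that, for both $s=1/4$ and $s=1/2$,*
$$|u|_{s+1/2}\lesssim|\beta|_s,\qquad |\beta-\mathcal Du|_s\le\kappa|\beta|_s+C_\kappa\big(\|\beta\|+\|\mathcal D\beta\|\big).$$

*Proof.* Use a compactly supported $\mu$. We choose $R\ge1$ first, and then $J$ large and $\varepsilon\le R^{-2}$ small. The implicit constants do not depend on these choices. Put $m=\|\beta\|+\|\mathcal D\beta\|$.

Fix $j\ge J$, and write $t=t_j$, $\ell=R\sqrt t$ and $\beta_j=\phi_t\beta$. By (2.3) and Lemma 2.1(a), on $\{\rho<t/2\}$ we have
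$$|\beta_j|+t|\nabla\beta_j|\lesssim t^s|\beta|_s,\qquad|\mathcal D\beta_j|\lesssim m. \tag{4.1}$$
For $J$ large, $\psi_t\beta_j$ vanishes on $\Omega\setminus B_{17/4}$.

Choose a partition of unity $\{\chi_\nu\}$ on $B_{17/4}$, with $\chi_\nu$ supported in $B(p_\nu,\ell)$ and $p_\nu\in B_{9/2}$. We require bounded overlap and $|\nabla^k\chi_\nu|\lesssim\ell^{-k}$. Discard the balls that miss $\Omega$. Choose $\tilde\chi_\nu$ supported in $B(p_\nu,3\ell)$, equal to $1$ on $B(p_\nu,2\ell)$, with $|\nabla\tilde\chi_\nu|\lesssim\ell^{-1}$.

Let $q_\nu$ be the second-order Taylor polynomial of $\rho$ at $p_\nu$. Since $\nabla^2\rho$ is uniformly continuous on $\overline B_5$, for $J$ large we have
$$|q_\nu-\rho|\le t/4\quad\text{on }B(p_\nu,3\ell). \tag{4.2}$$
A perturbation of $h$ adds $O(\varepsilon R^2t)$ to the remainder, so (4.2) can be arranged uniformly. In particular (4.1) holds on
$$G_\nu=\{q_\nu<0\}\cap B(p_\nu,3\ell).$$

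Let $\mathcal D_\nu=\mathcal D_{A(p_\nu)}$ and $f_\nu=\tilde\chi_\nu\beta_j$. On $G_\nu$ we have $|f_\nu|\lesssim t^s|\beta|_s$ and
$$|\mathcal D_\nu f_\nu|\lesssim m+\Big(\frac1\ell+\frac{\varepsilon\ell}t\Big)t^s|\beta|_s\lesssim m+R^{-1}t^{s-1/2}|\beta|_s.$$

Up to a constant change of frame, $\mathcal D_\nu$ is the operator $\bar\partial$ in the linear coordinates $z_k-\sum_iA_i^k(p_\nu)\bar z_i$. If $q_\nu$ has a zero in $B(p_\nu,3\ell)$, translate that zero to the origin. Condition $a_1$ is open, so for large $J$ and small $\varepsilon$ the resulting polynomials lie in one compact family as in Lemma 3.1. If there is no such zero, we use the last assertion of that lemma. In either case, on $G_\nu$,
$$f_\nu=\mathcal D_\nu w_\nu+g_\nu,\qquad[w_\nu]_{1/2}\lesssim t^s|\beta|_s,\qquad[g_\nu]_{1/2}\lesssim m+R^{-1}t^{s-1/2}|\beta|_s.$$

Let $x\in\Omega\cap B(p_\nu,\ell)$. By (2.5) and (4.2), the set $x+t\operatorname{supp}\psi$ lies in $G_\nu\cap B(p_\nu,2\ell)$. Since $\int\psi=0$, at such points
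$$|\nabla^k\psi_tw_\nu|\lesssim t^{s+1/2-k}|\beta|_s,\qquad|\nabla^k\psi_tg_\nu|\lesssim t^{-k}\big(t^{1/2}m+R^{-1}t^s|\beta|_s\big).$$

Set $u_j=\sum_\nu\chi_\nu\psi_tw_\nu$. Then $\|\nabla^ku_j\|\lesssim t^{s+1/2-k}|\beta|_s$. The error $E_j=\psi_t\beta_j-\mathcal Du_j$ equals
$$\sum_\nu\Big(\chi_\nu\psi_tg_\nu-(\mathcal D\chi_\nu)\psi_tw_\nu-\chi_\nu(\mathcal D-\mathcal D_\nu)\psi_tw_\nu\Big).$$
On $\operatorname{supp}\chi_\nu$ we have $|A-A(p_\nu)|\lesssim\varepsilon\ell$ and $|\nabla A|\le\varepsilon$. Since $s\le1/2$, it follows that
$$\|E_j\|+t\|\nabla E_j\|\lesssim t^s\big(m+R^{-1}|\beta|_s\big).$$

Let $u=\sum_{j\ge J}u_j$. By (2.6),
$$\beta-\mathcal Du=S_{2t_J}\beta+\sum_{j\ge J}E_j,$$
and $|S_{2t_J}\beta|_s\le C_J\|\beta\|$. Now (2.2) proves both estimates, provided $R$ is large in terms of $\kappa$. $\square$

### 4.2. From a small error to a power gain

**Lemma 4.2.** *There are $\varepsilon>0$ and $c\in(0,1/2]$ with the following property. Suppose that $\beta$ vanishes outside $B_2$ and*
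$$|\beta|_{1/2}\le1,\qquad|\beta|_{1/4}+\|\mathcal D\beta\|\le\eta,$$
*where $0<\eta\le1$. Then there is $w$ with $|w|_1\lesssim1$ and $|\beta-\mathcal Dw|_{1/2}\lesssim\eta^c$.*

*Proof.* Fix $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Put $\beta_0=\beta$ and $\beta_{k+1}=\chi(\beta_k-\mathcal Du_k)$, where $u_k$ is given by Proposition 4.1 for $\beta_k$. By (2.4),
$$\mathcal D\beta_{k+1}=\chi\mathcal D\beta_k+\mathcal D\chi\wedge(\beta_k-\mathcal Du_k).$$
Let $x_k=|\beta_k|_{1/2}$ and $y_k=|\beta_k|_{1/4}+\|\mathcal D\beta_k\|$. Fixing $\kappa$ small in terms of $\chi$, we obtain a constant $L\ge2$ such that
$$x_{k+1}\le\tfrac12x_k+Ly_k,\qquad y_{k+1}\le Ly_k.$$
Thus $y_k\le L^k\eta$ and $x_k\le2^{-k}+2L^k\eta$.

Let $K$ be the largest integer with $(2L)^K\eta\le1$, and let $c=\log2/\log(2L)$. Then $x_k\le3\cdot2^{-k}$ for $k\le K$, and
$$\sum_{k<K}y_k\le L^K\eta\le2^{-K}\le2\eta^c.$$
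So $U=\sum_{k<K}u_k$ satisfies $|U|_1\lesssim1$ and $|U|_{3/4}\lesssim\eta^c$. Moreover $\beta-\mathcal DU=\beta_K$ on $\Omega\cap B_3$.

Take $\chi'\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $w=\chi'U$. Then $\beta-\mathcal Dw=\chi'\beta_K-U\mathcal D\chi'$, which has the required bound. $\square$

### 4.3. All orders of regularity

Fix $\varepsilon$ and $c$ as in Lemma 4.2. Put
$$\gamma=c/16,\qquad N_s(\alpha)=|\alpha|_s+|\mathcal D\alpha|_s.$$

**Proposition 4.3.** *Let $\alpha$ be a $(0,1)$-form that vanishes outside $B_1$, with $N_{3/4}(\alpha)<\infty$. There is one function $u$ such that, for all $s\ge3/4$,*
$$\begin{aligned}|u|_{s+1/2}&\lesssim N_s(\alpha)+|A|_s\,N_{3/4}(\alpha),\\ |\alpha-\mathcal Du|_{s+\gamma}&\lesssim N_s(\alpha)+|A|_{s+\gamma}\,N_{3/4}(\alpha).\end{aligned} \tag{4.3}$$

*Proof.* Use the second choice of $\mu$, so that all moments of $\phi$ and $\psi$ vanish. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. For $j\ge0$ and $t=t_j$, put
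$$\beta_j=\chi\phi_t\alpha,\qquad a_j=\|\beta_j\|+t\|\nabla\beta_j\|+t^{3/8}\|\mathcal D\beta_j\|.$$
By (2.3) and Lemma 2.1(b), for all $s\ge3/4$,
$$a_j\lesssim t^s\big(N_s(\alpha)+|A|_sN_{3/4}(\alpha)\big). \tag{4.4}$$

We have $|\beta_j|_{1/2}\lesssim t^{-1/2}a_j$ and $|\beta_j|_{1/4}+\|\mathcal D\beta_j\|\lesssim t^{-3/8}a_j$. Apply Lemma 4.2 to a multiple of $\beta_j$, with $\eta=t^{1/8}$. This gives $w_j$, independent of $s$, such that
$$|w_j|_1\lesssim t^{-1/2}a_j,\qquad|\beta_j-\mathcal Dw_j|_{1/2}\lesssim t^{2\gamma-1/2}a_j.$$
Put $u_j=\psi_tw_j$ and $u=\sum u_j$. By (2.3),
$$\|\nabla^ku_j\|\lesssim t^{1/2-k}a_j\qquad(k\ge0). \tag{4.5}$$
Together with (4.4) and (2.2), this proves the first estimate.

For the second, put $A_j=\mu_tA$. Then $\|A-A_j\|\lesssim t$ and $\|\nabla^kA_j\|\lesssim t^{-k}$. Write $\mathcal D_A=\bar\partial+A\partial$, and define the smooth form
$$E_j=\psi_t\beta_j-\mathcal D_{A_j}u_j=\psi_t(\beta_j-\mathcal Dw_j)+[\psi_t,\mathcal D]w_j+(A-A_j)\partial u_j.$$
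The three terms on the right are $O(t^{2\gamma}a_j)$, $O(t^{1/4}a_j)$ and $O(t^{1/2}a_j)$. For the middle term we used Lemma 2.1(a) with exponent $3/4$. Hence $\|E_j\|\lesssim t^{2\gamma}a_j$.

The definition of $E_j$ and (4.5) also give $\|\nabla^mE_j\|\lesssim t^{-1/2-m}a_j$ for every $m$. Interpolating, with $m$ large in terms of $k$, we get
$$\|\nabla^kE_j\|\lesssim t^{\gamma-k}a_j\qquad(k\ge0). \tag{4.6}$$

By (2.6),
$$\alpha-\mathcal Du=S_2\alpha+\sum_j\psi_{t_j}\big((1-\chi)\phi_{t_j}\alpha\big)+\sum_jE_j-\sum_j(A-A_j)\partial u_j.$$
The support condition and the decay of $\phi$ give $\|(1-\chi)\phi_t\alpha\|\lesssim t^m\|\alpha\|$ for every $m$. So the first two terms are $O(\|\alpha\|)$ in every $\Lambda^s$. The third term has the required bound by (4.6), (4.4) and (2.2).

For the last term, use $A-A_j=\sum_{i>j}\psi_{t_i}A$ to write
$$\sum_j(A-A_j)\partial u_j=\sum_{i\ge1}(\psi_{t_i}A)\sum_{j<i}\partial u_j.$$
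By (4.5) and the case $s=3/4$ of (4.4),
$$\Big\|\nabla^k\sum_{j<i}\partial u_j\Big\|\lesssim\sum_{j<i}t_j^{1/4-k}N_{3/4}(\alpha)\lesssim t_i^{-k}N_{3/4}(\alpha).$$
Also $\|\nabla^k\psi_{t_i}A\|\lesssim t_i^{s+\gamma-k}|A|_{s+\gamma}$. By (2.2), the last term has $\Lambda^{s+\gamma}$ norm $O(|A|_{s+\gamma}N_{3/4}(\alpha))$. $\square$

## 5. The global linear problem

Let $M$ be as in Theorem 1. Choose finitely many holomorphic charts with image $B_6$, whose balls $B_1$ cover $\overline M$. After affine changes of coordinates, $M$ agrees in each chart with an epigraph as in Section 4, with $|\nabla h|\le1/4$. For interior charts take $h=-10$.

Let $\{\theta_k\}$ be a partition of unity near $\overline M$ subordinate to the balls $B_1$. Let $\tilde\theta_k\in C_c^\infty(B_2)$ equal $1$ on $B_1$. The norm of a form $f$ on $M$ is the sum of the coordinate norms of the $\theta_kf$. In each chart we cut $A$ off outside $B_5$ and extend it to $\mathbb R^d$. The same charts serve for all domains $M'$ that are $C^2$-close to $M$.

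Fix a smooth connection on $\Theta$ with $(0,1)$-part $\bar\partial$ and $(1,0)$-part $\nabla'$. On $\Theta$-valued $(0,q)$-forms put
$$\mathbf D=\bar\partial+\sum A_i^k\,d\bar z_i\wedge\nabla'_{\partial/\partial z_k}.$$
This is globally defined, because the transition functions of the $d\bar z_i$ are antiholomorphic. In a chart, $\mathbf D-\mathcal D$ has order zero, and its coefficients are linear in $A$ and smooth in $x$. From now on $N_s(\alpha)=|\alpha|_s+|\mathbf D\alpha|_s$.

**Lemma 5.1.** *Let $A$ be integrable with $\|A\|_{\rm Lip}$ small. For each $\Theta$-valued $(0,1)$-form $\alpha$ on $M$ with $N_{3/4}(\alpha)<\infty$, there is a section $u$ satisfying (4.3) with $\mathbf D$ in place of $\mathcal D$. The constants are uniform for $M'$ near $M$.*

*Proof.* Apply Proposition 4.3 to the components of $\theta_k\alpha$ to obtain $u_k$, and put $u=\sum\tilde\theta_ku_k$. The form $\alpha-\mathbf Du$ differs from $\sum\tilde\theta_k(\theta_k\alpha-\mathcal Du_k)$ by terms of order zero in the $u_k$, with coefficients affine in $A$. Likewise, $\mathcal D(\theta_k\alpha)-\theta_k\mathbf D\alpha$ has order zero in $\alpha$, with such coefficients. The product estimate (2.1) controls all these terms. $\square$

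The hypothesis $H^1(M,\Theta)=0$ enters only through the following theorem of Gong [G2, Theorem 1.1, case $q=1$]. For strictly pseudoconvex domains in $\mathbb C^n$ it is already in [G1].

> On a relatively compact $C^2$ domain satisfying $a_1$, let $f\in\Lambda^r$, $r>1$, be a $(0,1)$-form with values in a holomorphic vector bundle. If $\bar\partial U=f$ has a locally $L^2$ solution, then it has a solution in $\Lambda^{r+1/2}$ on the closure.

**Lemma 5.2.** *Every $\bar\partial$-closed $\Theta$-valued $(0,1)$-form $f\in\Lambda^{3/4+\gamma}(\overline M)$ is a limit in $\Lambda^{3/4}(\overline M)$ of forms $\bar\partial g$ with $g\in C_c^\infty(Y,\Theta)$.*

*Proof.* Apply Lemma 5.1 finitely many times with $A=0$. This writes $f$ as the sum of an element of $\bar\partial\Lambda^{5/4}$ and a closed form in some $\Lambda^r$, $r>1$. The latter has a locally $L^2$ primitive, by $H^1(M,\Theta)=0$ and interior regularity. By Gong's theorem, $f=\bar\partial U$ with $U\in\Lambda^{5/4}(\overline M)$.

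With a compactly supported $\mu$, set $g_t=\sum\tilde\theta_k\,\mu_t(\theta_kU)$. For small $t$ we have $\bar\partial g_t=\sum\mu_t\bar\partial(\theta_kU)$ on $M$. Each $\bar\partial(\theta_kU)$ lies in $\Lambda^{3/4+\gamma}$, so this sum tends to $f$ in $\Lambda^{3/4}$. $\square$

**Proposition 5.3.** *There is $\varepsilon_0>0$ with the following property. Let the defining function of $M'$ be $\varepsilon_0$-close to $\rho$ in $C^2$. On $M'$, let $A$ be integrable and let $\alpha\in\Lambda^{3/4}$, with*
$$\|A\|_{\rm Lip}\le\varepsilon_0,\qquad|\mathbf D\alpha|_{3/4}\le\varepsilon_0|\alpha|_{3/4}.$$
*Then there is a section $u$ such that*
$$|u|_{5/4}\lesssim|\alpha|_{3/4},\qquad|\alpha-\mathbf Du|_{3/4}\le\tfrac14|\alpha|_{3/4}, \tag{5.1}$$
*and, for all $r\ge1$,*
$$|u|_{r+1/2}\lesssim N_r(\alpha)+|A|_r|\alpha|_{3/4},\qquad|\alpha-\mathbf Du|_r\lesssim N_{r-\gamma}(\alpha)+|A|_r|\alpha|_{3/4}. \tag{5.2}$$

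*Proof.* Normalize $|\alpha|_{3/4}=1$. Let $u'$ be given by Lemma 5.1, and put $f=\alpha-\mathbf Du'$. Since $3/4+\gamma<1$, we have $|u'|_{5/4}+|f|_{3/4+\gamma}\le C$.

After extension, $f$ belongs to a fixed closed ball $\mathcal K$ in the space of $\Lambda^{3/4+\gamma}$ forms supported in a fixed compact subset of $Y$. The set $\mathcal K$ is compact in $\Lambda^{3/4}$. So is its subset $\mathcal Z$ of forms that are $\bar\partial$-closed on $M$. By Lemma 5.2 there are finitely many smooth sections $g_1,\dots,g_N$ such that each element of $\mathcal Z$ is at distance less than $1/8$ in $\Lambda^{3/4}(\overline M)$ from some $\bar\partial g_i$.

We claim that, for $\varepsilon_0$ small, $|f-\bar\partial g_i|_{3/4}<1/8$ on $M'$ for some $i$. Suppose not. Take counterexamples $M_m,A_m,\alpha_m,u'_m,f_m$ with $\varepsilon_0\to0$ and $f_m\to f_\infty$ in $\mathcal K$. On $M$ we have, in distributions,
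$$\bar\partial f_m=\mathbf D_m\alpha_m-(\mathbf D_m-\bar\partial)\alpha_m-\bar\partial\big((\mathbf D_m-\bar\partial)u'_m\big)\longrightarrow0,$$
because $\|A_m\|_{\rm Lip}\to0$ while $\alpha_m$ and $\nabla u'_m$ are bounded. Hence $f_\infty\in\mathcal Z$. Choose $i$ accordingly.

The Hölder difference quotient of order $3/4$ of a $\Lambda^{3/4+\gamma}$ function is continuous, including on the diagonal. Therefore
$$\limsup_m|f_m-\bar\partial g_i|_{3/4,M_m}\le|f_\infty-\bar\partial g_i|_{3/4,M}<1/8.$$
This contradiction proves the claim.

Put $u=u'+g_i$. Then $|\alpha-\mathbf Du|_{3/4}\le1/8+C\varepsilon_0\le1/4$ for small $\varepsilon_0$. The other bounds follow from (4.3) with $s=3/4$, $r$ and $r-\gamma$, since the $g_i$ form a fixed finite set of smooth sections. $\square$

## 6. Proof of Theorem 1

We write the proof for $M$. Every constant is uniform for nearby domains $M'$.

**The equation.** Let $z^{(k)}$ be the charts of Section 5. For $x$ near $\overline M$, the map
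$$y\longmapsto\sum_k\theta_k(x)\,(dz^{(k)}_x)^{-1}\big(z^{(k)}(y)-z^{(k)}(x)\big)\in\Theta_x$$
is holomorphic near $y=x$, and its derivative there is the identity. Let $v\mapsto e(x,v)$ be its inverse. Then $e$ is smooth, is holomorphic in $v$, and has the form $e(x,v)=x+v+O(|v|^2)$ in any holomorphic chart.

For a small section $v\in\Lambda^{5/4}$, put $F(x)=e(x,v(x))$ and
$$\mathcal R(v)=e_v(x,v)^{-1}\mathcal DF.$$
This is a globally defined $\Theta$-valued $(0,1)$-form. It vanishes exactly when $F$ is $J_A$-holomorphic. Since $e$ is holomorphic in $v$, the chain rule gives
$$\mathcal R(v)=A+\mathbf Dv+\mathcal N(v),\qquad\mathcal N(v)=b_2(x,v)+b_1(x,v)A, \tag{6.1}$$
where $b_i$ is smooth and $b_i=O(|v|^i)$. In particular, $\mathcal N$ contains no derivative of $v$ or of $A$.

By (2.4), $\mathcal D(e_v\mathcal R)=0$ in each chart. Thus
$$\mathcal D\mathcal R=-e_v^{-1}\big((\mathcal D_xe_v)(x,v)+e_{vv}\mathcal Dv\big)\wedge\mathcal R.$$
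Here $(\mathcal D_xe_v)(x,0)=0$. Eliminating $\mathcal Dv$ by (6.1), we obtain in each chart
$$\mathbf D\mathcal R=\mathcal B(x,A,v,\mathcal R)\wedge\mathcal R, \tag{6.2}$$
where $\mathcal B$ is smooth and $\mathcal B(x,0,0,0)=0$.

**The iteration.** Set $v_0=0$, $\alpha_k=\mathcal R(v_k)$ and $v_{k+1}=v_k-u_k$, where $u_k$ is given by Proposition 5.3 for $\alpha_k$. Then $\alpha_0=A$, and by (6.1)
$$\alpha_{k+1}=\alpha_k-\mathbf Du_k+\mathcal C(x,A,v_k,v_{k+1})\,u_k, \tag{6.3}$$
where $\mathcal C$ is smooth and $\mathcal C(x,0,0,0)=0$.

Let $a=|A|_{3/4}\lesssim\varepsilon$. We claim that, for small $\varepsilon$, the iteration is defined and
$$|\alpha_k|_{3/4}\le2^{-k}a,\qquad|u_k|_{5/4}\lesssim2^{-k}a. \tag{6.4}$$
Suppose the first bound holds up to index $k$. Then $|v_k|_{5/4}\lesssim a$. By (6.2) and (2.1), $|\mathbf D\alpha_k|_{3/4}\lesssim a|\alpha_k|_{3/4}$, so Proposition 5.3 applies. By (5.1) and (6.3),
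$$|\alpha_{k+1}|_{3/4}\le(\tfrac14+Ca)|\alpha_k|_{3/4}\le\tfrac12|\alpha_k|_{3/4}.$$
This proves (6.4).

Hence $v_k\to v$ in $\Lambda^{5/4}$, with $\mathcal R(v)=0$ and $|v|_{5/4}\lesssim\varepsilon$. For small $\varepsilon$, the map $F=e(\cdot,v)$ is $C^1$-close to the inclusion, so it is an embedding of $\overline M$. The number $\varepsilon$ is now fixed.

**Regularity.** Let $r\ge1$ and $A\in\Lambda^r$. Put
$$y_k=|\alpha_k|_r,\qquad V_k=|A|_r+\sum_{i<k}|u_i|_r.$$
The following estimates show inductively that these numbers are finite. From (6.2), (2.1), (6.4) and (5.2),
$$N_r(\alpha_k)+|u_k|_{r+1/2}\lesssim y_k+2^{-k}V_k. \tag{6.5}$$
From (6.3), (2.1) and (5.2),
$$y_{k+1}\lesssim N_{r-\gamma}(\alpha_k)+|u_k|_r+2^{-k}V_k.$$
By (6.4), $N_{3/4}(\alpha_k)+\|u_k\|\lesssim2^{-k}V_k$. Interpolating between this bound and (6.5) gives, for any $\eta>0$,
$$N_{r-\gamma}(\alpha_k)+|u_k|_r\le\eta y_k+C_{r,\eta}2^{-k}V_k.$$
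Choose $\eta$ small in terms of $r$. Then $y_{k+1}+|u_k|_r\le\frac12y_k+C_r2^{-k}V_k$, and hence
$$V_{k+1}+y_{k+1}+\tfrac12y_k\le(1+C_r2^{-k})(V_k+y_k).$$

Since $V_0+y_0=2|A|_r$, it follows first that $V_k+y_k\lesssim|A|_r$, and then, by summation, that $\sum y_k\lesssim|A|_r$. By (6.5),
$$|v|_{r+1/2}\le\sum_k|u_k|_{r+1/2}\lesssim|A|_r.$$
The case $r=1$ always applies, so $F\in\Lambda^{3/2}$. $\square$

**Proof of Corollary 3.** We use the reduction in [GG, Lemmas 2.1–2.3 and Proposition 2.4], which is valid for $r>1$. After a polynomial change of coordinates and nonisotropic dilations, it gives bounded strictly pseudoconvex domains that contain a one-sided neighborhood of the given point. These domains converge in $C^2$ to a fixed strictly pseudoconvex domain. On them the dilated structures tend to the standard one in $\Lambda^{r'}$ for each finite $r'\le r$, hence in the Lipschitz norm. Theorem 1, with its uniformity assertion, applies. $\square$

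## 7. Proof of Theorem 2

Write $w=z_n$ and $z'=(z_1,\dots,z_{n-1})$, and let $M=\{|z'|^2+|w-1|^2<1\}$. In all contour integrals we set $z=z_1$ and $z_2=\dots=z_{n-1}=0$.

**(a)** The example is modelled on Stein's example for the linear equation [Ke]. Let
$$A=h(w)\,d\bar z_1\otimes\partial_{z_1},\qquad h(w)=\epsilon\,w^{r+i},$$
where $i=\sqrt{-1}$. This $A$ is integrable. Since $|h^{(k)}(w)|\lesssim\epsilon|w|^{r-k}$, a dyadic decomposition in $|w|$ and (2.2) give $|A|_r\lesssim\epsilon$. Also $\|A\|_{\rm Lip}\lesssim\epsilon$.

Suppose $F\in\Lambda^s$ is a $J_A$-holomorphic embedding, where $s>r+1/2$. We may assume that $s$ is not an integer. Since $A(0)=0$, some component $f$ of $F$ has $b=\partial_{z_1}f(0)\ne0$. For small $\delta$ and real $w\in[\delta,1]$, put
$$P(w)=\oint_{|z|=\sqrt\delta}f\,dz,\qquad Q(w)=\oint_{|z|=\sqrt\delta}f\,d\bar z.$$
For fixed $w$ the form $f\,(dz-h\,d\bar z)$ is closed, so $P=hQ$. Since $f\in C^1$, we have $Q(\delta x)=-2\pi i\,b\,\delta\,(1+o(1))$ uniformly for $x\in[1,2]$. Thus, as $\delta\to0$,
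$$\delta^{-r-i-1}P(\delta x)\longrightarrow-2\pi i\,b\,\epsilon\,x^{r+i}\quad\text{uniformly on }[1,2].$$

On the other hand, $\|P\|_{C^s[\delta,1]}\lesssim\sqrt\delta$. By Taylor's theorem, the left side differs from a polynomial of degree less than $s$ by $O(\delta^{s-r-1/2})=o(1)$. Hence $x^{r+i}$ is a polynomial, which is false.

**(b)** We first make a dent in the ball that is small in $\Lambda^2$. We then use the mechanism of Rossi's example [Ro], in which holomorphic functions are forced to be invariant under an involution.

Fix a real $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ on the unit disc. For large $N$ put $\tau=2^{-N-1}$ and
$$\varphi(z)=\tau^2-\frac{|z|^2}N\sum_{k=1}^N\chi(2^kz),\qquad W=w+\varphi(z_1).$$
By (2.2), $|\varphi|_2\lesssim1/N$. The coordinates $(z',W)$ define the structure $A_0=-\varphi_{\bar z}\,d\bar z_1\otimes\partial_w$, so $|A_0|_1\lesssim1/N$.

For $|z|\le2\tau$ we have $\varphi=\tau^2-|z|^2$. On $\overline M$ we have $\operatorname{Re}w\ge|z_1|^2/2$. Hence $\operatorname{Re}W\ge\tau^2/2$ on $\overline M\cap\{|z_1|\le\tau\}$.

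Choose $g\in C^\infty(\mathbb C)$ equal to $1/z$ for $|z|\ge\tau/2$. For small $\eta>0$ put
$$Z=z_1+\eta\,g(z_1)/W.$$
Declare $(Z,z_2,\dots,z_{n-1},W)$ to be holomorphic coordinates where $|z_1|<\tau$, and $(z',W)$ where $|z_1|>\tau/2$. The two structures agree on the overlap. They define a smooth integrable $A$ on $\overline M$, and $A\to A_0$ in $C^\infty$ as $\eta\to0$. Thus $|A|_1$ can be made arbitrarily small.

Let $f$ be $J_A$-holomorphic on $M$. The circle $|z|=2\tau$ at level $W$ lies in $M$ whenever $W$ belongs to the disc
$$\Delta=\{W:4\tau^2+|W+3\tau^2-1|^2<1\}.$$
This disc contains $0$ and $1$. The coefficients
$$c_m(W)=\frac1{2\pi i}\oint_{|z|=2\tau}f\,z^{-m-1}\,dz$$
are holomorphic on $\Delta$.

For $W$ near $1$, the whole disc $|z|\le2\tau$ at level $W$ lies in $M$, and $df\wedge dZ=0$ on it. Hence $\oint f\,d(p(Z))=0$ for every polynomial $p$. On the circle, $z^m+(\eta/W)^mz^{-m}$ is a polynomial in $Z$. It follows that
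$$W^mc_{-m}(W)=\eta^mc_m(W)\qquad(m\ge1)$$
for $W$ near $1$, and therefore on all of $\Delta$.

For small $\eta$ the point $W=\eta/(4\tau^2)$ lies in $\Delta$. There $c_{-m}=(2\tau)^{2m}c_m$, so $f(2\tau e^{i\theta},W)$ is even in $\theta$. Every $J_A$-holomorphic function thus takes the same value at the two points with $z=\pm2i\tau$ on this circle. $\square$
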